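\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}

\title[Many Bowen measures]{Derived from Anosov diffeomorphisms with many Bowen measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a partially hyperbolic $C^0$ perturbation of a linear Anosov map can lose the uniqueness of the Bowen measure without creating any entropy. We construct smooth examples on $\T^3$ in which every fiber of the semiconjugacy has zero entropy, no fiber is a point, and there are uncountably many ergodic measures of maximal entropy.

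The same construction gives $C^1$ open sets of derived from Anosov diffeomorphisms with arbitrarily many such measures.
\end{abstract}

\maketitle

\section{Introduction}

A linear Anosov diffeomorphism $f$ of $\T^d$ has exactly one invariant probability whose entropy is $h_{top}(f)$, the Haar measure $\mu$. This is a case of Bowen's theorem on expansive homeomorphisms with specification \cite{Bo}, and measures of maximal entropy are also called Bowen measures. By Franks \cite{Fr}, every homeomorphism $g$ homotopic to $f$ admits a continuous surjection $h$ with
$$f\circ h=h\circ g.$$
A basic problem is to decide which of these $g$ inherit the uniqueness of the Bowen measure.

Some restriction is needed, because one can blow up a fixed point into a ball and put horseshoes inside. The natural one is that the fibers of $h$ carry no entropy. Sambarino and V\'asquez \cite{SV} put forward the expectation that uniqueness survives $C^0$ perturbations which do not increase the entropy. They proved it when the fibers have zero entropy and, in addition, $\mu$-almost every fiber is a point (see also \cite{BFSV}). They checked the additional hypothesis for Ma\~n\'e's examples and for one example on $\T^3$ obtained by a Hopf bifurcation, and left aside the examples of Carvalho \cite{Ca}.

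Later work supports this expectation. Ures \cite{Ur} and Fisher, Potrie and Sambarino \cite{FPS} proved uniqueness, with no assumption on the fibers, for partially hyperbolic deformations of $f$ with one-dimensional center. With a larger center the entropy may grow \cite{CLPV}, but uniqueness has been proved for several classes of deformations \cite{BF,CFT,PRV}. The fibers and the attractors of such maps are studied by Potrie in \cite{Po1,Po2}.

In this work we show that the expectation is false. It fails on $\T^3$, for partially hyperbolic diffeomorphisms with two-dimensional center that are arbitrarily $C^0$ close to $f$, and it fails on $C^1$ open sets. In our examples every fiber has zero entropy, but there are many disjoint compact invariant sets, each of which $h$ maps \emph{onto the whole torus}. In particular no fiber is a point. As far as we know, no smooth example of this kind was known. Precise statements are in Section~\ref{sec:statements}.

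The idea is to deform $f$ along a closed surface instead of at a periodic point. For infinitely many $f$ we find a diffeomorphism which permutes the stable planes as $f$ does and preserves a Heegaard surface $S$ of genus three. The stable planes cut $S$ in curves, so no entropy can be created on $S$. We thicken $S$ and insert an interval map in the normal direction. Each fixed point of this map gives a Bowen measure. The main difficulty is to avoid creating entropy in the two remaining handlebodies. We prove that the stable planes cut them in bounded discs, and that all these discs can be contracted at the same time.

The surface has a history. That a pseudo-Anosov map of genus three can cover an Anosov map of $\T^3$ with the same entropy goes back to Arnoux and Yoccoz \cite{AY} and Arnoux \cite{Ar}. The relation between the matrices we use and plane sections of a triply periodic surface appears in De Leo and Dynnikov \cite{DD}. Our twists are three-dimensional versions of those used for the Arnoux--Yoccoz maps in \cite{LS}. The global picture was suggested by Milnor's description of a Latt\`es map as a mating \cite{Mi}. The proofs below do not depend on these works.

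\section{Statements}\label{sec:statements}

Let $f:\T^3\to\T^3$ be induced by a hyperbolic matrix $A\in SL(3,\Z)$, and let $g$ be a homeomorphism homotopic to $f$, with lift $G$. There is a unique continuous $H:\R^3\to\R^3$ such that $H-{\rm Id}$ is $\Z^3$-periodic and $A\circ H=H\circ G$. It depends continuously on $G$ and induces the semiconjugacy $h$. The \emph{class} of $x$ is $[x]=h^{-1}(h(x))$, and it is \emph{trivial} if it equals $\{x\}$. The theorem of \cite{SV} gives a unique measure of maximal entropy under three conditions:
\begin{itemize}
\item[(H1)] every class has zero topological entropy for $g$;
\item[(H2)] if $y$ is periodic for $f$, then $h^{-1}(y)$ contains a periodic point of $g$ of the same period;
\item[(H3)] $h^{-1}(y)$ is trivial for $\mu$-almost every $y$.
\end{itemize}

We call a diffeomorphism of $\T^3$ \emph{partially hyperbolic} if it has a dominated splitting $E^{cs}\oplus E^u$ with $\dim E^{cs}=2$ and $E^u$ uniformly expanded. An \emph{attractor} is the maximal invariant set of a nonempty compact set which is mapped into its interior.

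Let $M_i$ be the $3\times3$ identity matrix with its $i$-th row replaced by $(1,1,1)$. An \emph{Arnoux--Rauzy matrix} is a product $M_{i_1}\cdots M_{i_n}$ in which all three indices occur, for instance
$$M_1M_2M_3=\begin{pmatrix}4&3&2\\2&2&1\\1&1&1\end{pmatrix}.$$
Such a matrix has positive entries, one eigenvalue $\la>1$, and two eigenvalues of modulus less than one \cite{AI,AD}.

\begin{maintheorem}\label{teo:1}
Let $f$ be induced by an Arnoux--Rauzy matrix and let $r>0$. There is a $C^\infty$ diffeomorphism $g$, homotopic to $f$ and with $\dist_{C^0}(f,g)<r$, such that:
\begin{enumerate}
\item $g$ is partially hyperbolic, and some iterate $g^n$ is joined to $f^n$ by a path of partially hyperbolic diffeomorphisms;
\item {\rm (H1)} and {\rm (H2)} hold, and $h_{top}(g)=h_{top}(f)$;
\item no class is trivial;
\item $g$ has uncountably many ergodic measures of maximal entropy, with pairwise disjoint supports.
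\end{enumerate}
Moreover, $E^{cs}$ is the stable bundle of $f$, and no $g$-invariant measure has a positive Lyapunov exponent along it.
\end{maintheorem}

\begin{maintheorem}\label{teo:2}
Let $f$ and $r$ be as above and let $k\ge1$. There is a nonempty $C^1$ open set of Axiom A diffeomorphisms $g$, homotopic to $f$ and with $\dist_{C^0}(f,g)<r$, which satisfy {\rm (1)--(3)} and have $k$ disjoint attractors, each supporting an ergodic measure of maximal entropy.
\end{maintheorem}

We now isolate what the proofs need from $f$. Assume that $A$ has an eigenvalue $\la>1$ and a two-dimensional stable space $E$. Let $\om$ be a linear form with kernel $E$, regarded also as a closed $1$-form on $\T^3$. Then $f^*\om=\la\om$. We ask for a $C^\infty$ diffeomorphism $g_0$ and a smooth closed surface $S\subset\T^3$ with these properties:
\begin{itemize}
\item[(S1)] $S$ divides $\T^3$ into two handlebodies $V^+,V^-$, both invariant under $g_0$, and $g_0^*\om=\la\om$.
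\item[(S2)] $S$ is transverse to $E$ outside a finite set $P$. At each point of $P$ there are centered coordinates $(z,u)\in\mathbb C\times\R$ in which
$$\om=du,\qquad S=\{u=\re z^3\},\qquad g_0(z,u)=(\la^{1/3}z,\la u).$$
\item[(S3)] $g_0$ is joined to $f$ by a path of diffeomorphisms which pull $\om$ back to $\la\om$.
\end{itemize}
In Section~\ref{sec:proof} we derive both theorems from (S1)--(S3). In Section~\ref{sec:examples} we verify these conditions for all Arnoux--Rauzy matrices.

\medskip
\noindent{\bf Remark:} The examples are not transitive. We do not know whether (H1) together with transitivity implies uniqueness, nor whether such examples exist in every Anosov homotopy class of $\T^3$.

\section{Proof of Theorems~\ref{teo:1} and~\ref{teo:2}}\label{sec:proof}

Assume (S1)--(S3). We call an object \emph{horizontal} if it is tangent to $\ker\om$. Horizontal planes of $\R^3$ inject in $\T^3$, since $E$ contains no nonzero integer vector. A \emph{horizontal deformation} is the time-one map of a smooth, compactly supported, time-dependent horizontal vector field. It preserves $\om$, and it is isotopic to the identity through maps which do so. We shall obtain $g$ by composing $g_0$ with horizontal deformations.

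\subsection{The horizontal sections}

\begin{lema}\label{le:circles}
There is no horizontal circle in $S\setminus P$.
\end{lema}

\begin{proof}
Locally, $\om|S$ is the differential of a coordinate function or of $\re z^3$. Neither has a local extremum, so the lengths of horizontal circles in $S\setminus P$ have a lower bound $L>0$.

Suppose there is such a circle. Push it for a short time $a>0$ along a vector field $X$ tangent to $S$ with $\om(X)=1$. We get an embedded annulus in $S$, foliated by horizontal circles, across which $\om$ has integral $a$. Its image by $g_0^n$ is an annulus of the same kind with integral $\la^na$. The coarea formula gives $\int_S\|\om\|\ge L\la^na$ for all $n$, which is impossible.
\end{proof}

\begin{lema}\label{le:bounded}
For every neighborhood $W$ of $P$ there is $R>0$ such that every horizontal path in $V^+\setminus W$ or in $V^-\setminus W$ lifts to a set of diameter at most $R$ in $\R^3$.
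\end{lema}

\begin{proof}
Let $V$ be one of the handlebodies, and choose disjoint discs which cut it into a ball. The universal cover $\hat V$ is a tree of copies of this ball, glued along the lifts of the discs, and each lifted disc separates $\hat V$. On $\hat V$ the form $\om$ has a primitive, which we call the height. Its oscillation on the lifted discs is bounded by some $T$.

Take a vector field $X$ on $\T^3$, tangent to $S$, with $\om(X)=1$ outside a much smaller neighborhood of $P$. Its flow $X^s$ preserves $V$. Choose $a>0$ so that $\om(X)=1$ along all orbit segments of duration $a$ that start outside $W$. Fix $n$ with $\la^na>T$.

Given a horizontal path $\gamma:[0,1]\to V\setminus W$, lift to $\hat V$ the map
$$\Gamma(t,s)=g_0^n(X^s(\gamma(t))),\qquad (t,s)\in[0,1]\times[0,a].$$
The height of $\Gamma(t,s)$ is a constant plus $\la^ns$. The two side curves $\Gamma(0,\cdot)$ and $\Gamma(1,\cdot)$ have length bounded independently of $\gamma$, so they meet a bounded number of lifted discs.

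No other lifted disc separates $\Gamma(0,0)$ from $\Gamma(1,0)$. Indeed, such a disc would separate the two side curves. It would therefore meet $\Gamma(\cdot,s)$ for every $s$, and the height would oscillate on it by more than $T$.

Hence $\Gamma(0,0)$ and $\Gamma(1,0)$ are at bounded distance in $\hat V$, and so are their images in $\R^3$. Applying a lift of $g_0^{-n}$, we bound the distance between the endpoints of a lift of $\gamma$. The same bound holds for every subpath.
\end{proof}

The next lemma will be used both on $\T^3$ and on $S\setminus P$. Let $M$ be a manifold with a nowhere vanishing closed $1$-form $\om$. The \emph{plaques} of an open set $U$ are the components, in the leaf topology, of its intersections with the horizontal leaves.

\begin{lema}\label{le:contract}
Suppose that every plaque of $U$ is relatively compact in its leaf and diffeomorphic to a Euclidean space. For every compact $K\subset U$ and every $\epsilon>0$ there is a horizontal deformation $\psi$, supported in $U$, with $\|D\psi|\ker\om\|\le\epsilon$ on $K$.
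\end{lema}

\begin{proof}
Fix a vector field $X$ with $\om(X)=1$. A \emph{box} is an embedded copy of $D\times I$ obtained by flowing a closed horizontal disc $D$ along $X$ during a compact interval $I$ of times. Its \emph{side} is $\partial D\times I$, and its \emph{lids} are the two components of $D\times\partial I$. We make two observations about a compact set $L\subset U$.

(i) If $O$ is a plaque, its frontier in the leaf lies outside $U$, so $L\cap O$ is compact. It is therefore contained in the interior of a closed disc $D\subset O$. Every thin enough box around $D$ lies in $U$, and its side misses $L$.

(ii) Let $D\times I$ be a box whose side misses $L$, and let $J\subset\inte I$ be a compact interval. There is $c\ge1$ with the following property. For every $\eta>0$, some horizontal deformation supported in the interior of the box has horizontal derivative of norm at most $c$ on $L$, and at most $\eta$ on $L\cap(D\times J)$. To see this, identify $D$ with the unit ball, and take a smaller concentric ball $D'$ with $L\cap(D\times I)\subset D'\times I$. Then follow for a long time the field $-a(s)b(x)x$, where $(x,s)\in D\times I$, and $a,b\ge0$ are bump functions equal to one near $J$ and near $D'$.

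By (i), we can cover $K$ by the interiors of boxes $Q_1,\dots,Q_m\subset U$ whose sides miss $K$. A leaf meets a transversal in a countable set, so we may assume that the $2m$ lids lie in different leaves. Put $L=\bigcup Q_j$. By (i) again, there are pairwise disjoint boxes $D_i\times I_i\subset U$, one for each lid, whose sides miss $L$, and such that the lid lies in the interior of a shorter box $Z_i=D_i\times J_i$, with $J_i\subset\inte I_i$. Let $c$ be a constant given by (ii) for $L$ and these $2m$ boxes.

The compact set $K'=K\setminus\bigcup\inte Z_i$ misses the whole boundary of each $Q_j$. We choose successively horizontal deformations $\psi_j$, supported in $\inte Q_j$, so that the horizontal derivative of $\psi_1\circ\dots\circ\psi_j$ has norm at most $\epsilon/c$ on $K'\cap(Q_1\cup\dots\cup Q_j)$. This is possible: outside $Q_j$ the map $\psi_j$ changes nothing, and on the compact set $K'\cap Q_j\subset\inte Q_j$ it can be made as contracting as we wish by (ii).

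The map $\psi'=\psi_1\circ\dots\circ\psi_m$ moves points along horizontal paths in $L$. These paths cannot cross the side of $Z_i$, so $\psi'$ preserves $L$ and each $L\cap Z_i$. Now apply (ii) in the boxes $D_i\times I_i$. We get $\psi''$ whose horizontal derivative has norm at most $c$ on $L$, and at most $\epsilon/\max_K\|D\psi'\|$ on each $L\cap Z_i$. Then $\psi=\psi''\circ\psi'$ satisfies the required bound both on $K'$ and on the sets $K\cap Z_i$.
\end{proof}

\subsection{The deformation}

\begin{prop}\label{pr:main}
Let $\theta$ be an increasing $C^\infty$ diffeomorphism of $\R$ with $\theta(t)=\la t$ for $|t|\ge1/(2\la)$. Let $1\le\sigma\le\la^{1/3}$ and $r>0$. There is a $C^\infty$ diffeomorphism $g$ with $g^*\om=\la\om$ and $\dist_{C^0}(f,g)<r$, joined to $f$ by a path as in {\rm (S3)}, whose chain recurrent set lies in the union of the following pairwise disjoint compact invariant sets:
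\begin{itemize}
\item[(a)] a finite set on which $Dg|E=\sigma\,{\rm Id}$;
\item[(b)] an attractor $\Lambda_\infty$ near which $\|Dg|E\|\le1/2$;
\item[(c)] for each fixed point $t$ of $\theta$, a set $\Lambda_t=\bigcap_{n\ge0}g^n(N_t)$, where $N_t$ is a compact surface with boundary, transverse to $E$, and $g(N_t)\subset N_t\setminus\partial N_t$.
\end{itemize}
In {\rm (c)}, $Dg$ has norm at most $1/2$ on $E\cap TN_t$. It acts on the line bundle $E/(E\cap TN_t)$, suitably trivialized, as multiplication by $\theta'(t)$. If $\theta'(t)<1$, then $\Lambda_t$ is an attractor.
\end{prop}

\begin{proof}
Let $B$ be the union of the sets $\{|z|\le b,\ |u|\le2b^3\}$ around the points of $P$, with $b$ so small that (S2) holds on a neighborhood of $B$. Then $g_0^{-1}(B)\subset\inte B$. Hence the compact surface $\Sigma=S\setminus\inte B$ satisfies $g_0(\Sigma)\subset S\setminus B$.

Choose a smooth function $F$ on $\T^3$ which is positive on $\inte V^+$ and negative on $\inte V^-$, with $dF\ne0$ on $S$, and with $F=\pm(u-\re z^3)$ near each component of $B$. We write $\nabla$ for the gradient along $E$. Note that $\nabla F\ne0$ on $S\setminus P$.

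\smallskip
\emph{Step 1: contracting inside $S$.} Consider the foliation of $S\setminus P$ defined by $\om$. By Lemma~\ref{le:bounded}, a plaque of $S\setminus B$ lifts to a bounded subset of a horizontal plane, which stays away from the lifts of $P$. Outside those points, the lift of $S$ cuts the plane in a properly embedded $1$-manifold. So the plaque is relatively compact in its leaf, and it is an open arc by Lemma~\ref{le:circles}.

Apply Lemma~\ref{le:contract} with $M=S\setminus P$, $U=S\setminus B$ and $K=g_0(\Sigma)$. Extend the resulting vector field to a horizontal one on $\T^3$ supported outside $B$, and let $\psi$ be its time-one map. For $\epsilon$ small, $g_1=\psi\circ g_0$ preserves $V^\pm$ and satisfies
\begin{equation}\label{eq:surface}
g_1(\Sigma)\subset S\setminus B,\qquad \|Dg_1|E\cap TS\|\le1/4\ \text{ on }\Sigma.
\end{equation}

\emph{Step 2: making $S$ repelling.} The function $F_0=\la F\circ g_1^{-1}$ vanishes on $S$ and equals $F$ near $B$. Along $S$, its differential is a positive multiple of $dF$. Put $F_s=(1-s)F_0+sF$. The horizontal field
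$$(F_0-F)\frac{\nabla F_s}{\|\nabla F_s\|^2},$$
taken to be zero near $B$, is smooth near $S$ and vanishes on $S$. Cut it off away from $S$, and let $\xi_s$ be the isotopy it generates. Then $F_s\circ\xi_s=F_0$ near $S$. So $g_2=\xi_1\circ g_1$ preserves $V^\pm$, agrees with $g_1$ on $S$, and
\begin{equation}\label{eq:normal}
F\circ g_2=\la F\quad\text{near }S.
\end{equation}

\emph{Step 3: inserting $\theta$.} The flow of $\nabla F/\|\nabla F\|^2$ gives coordinates $(y,t)$ near $\Sigma$, with $y\in S$ and $t=F$, in which the $t$-lines are horizontal. Let $N\subset S\setminus B$ be a compact subsurface containing $g_1(\Sigma)$ in its interior. Let $\chi:S\to[0,1]$ be smooth, supported in $S\setminus B$, and equal to one on $N$. For small $\de>0$ put $C=\{|F|\le\de\}$ and
$$\zeta(y,t)=\Big(y,\ (1-\chi(y))\,t+\chi(y)\,\de\,\theta\big(t/(\la\de)\big)\Big).$$
Extended by the identity, $\zeta$ is a horizontal deformation supported in $\inte C\setminus B$. Let $g_3=\zeta\circ g_2$. If $\de$ is small enough, the following hold.
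\begin{itemize}
\item[($\al$)] $g_3$ maps $\{|F|\ge\de\}$ into $\{|F|\ge\la\de\}$. This follows from \eqref{eq:normal}.
\item[($\beta$)] Every point of $g_3(C\setminus B)$ lies in the coordinate neighborhood and has $y\in\inte N$. Indeed, $C\setminus\inte B$ decreases to $\Sigma$ as $\de\to0$, and $\zeta$ preserves $y$.
\item[($\gamma$)] $N\times[-\de,\de]$ misses $B$, and on this set
$$g_3(y,\de t)=(\varphi_{\de t}(y),\de\theta(t)),$$
where $\varphi_s(y)$ is the first coordinate of $g_2(y,s)$. If $\theta(t)=t$, then $Dg_3$ has norm at most $1/2$ on the horizontal direction of $N_t=N\times\{\de t\}$. This follows from \eqref{eq:surface}, since $\varphi_s\to g_1|N$ in the $C^1$ topology as $s\to0$.
\item[($\de$)] The restriction of $F$ to a horizontal plane has no local extremum in $C$. Indeed, $\nabla F\neq0$ on $C\setminus B$, and $\re z^3$ has no local extremum.
\end{itemize}

\emph{Step 4: contracting in the handlebodies.} Let $U=\{|F|>\de\}$. Its plaques are bounded, by Lemma~\ref{le:bounded}. We claim that they are simply connected.

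Otherwise, there is a closed horizontal disc with boundary in $\{F>\de\}$, say, which is not contained in this set. The minimum of $F$ on the disc is attained in the interior and is at most $\de$. By ($\de$) it is less than $-\de$. Translate the disc slightly, so that its plane misses the countably many lifts of $P$. Then $F$ is still positive on the boundary and negative somewhere inside, and $0$ is a regular value of its restriction. So the disc contains a circle of $S\setminus P$, against Lemma~\ref{le:circles}. This proves the claim.

By ($\al$), the compact set $K=g_3(\{|F|\ge\de\})$ lies in $U$. Lemma~\ref{le:contract} gives a horizontal deformation $\psi'$, supported in $U$, such that $g_4=\psi'\circ g_3$ satisfies $\|Dg_4|E\|\le1/2$ on $\{|F|\ge\de\}$.

\smallskip
\emph{Step 5: adjusting the sources.} All the deformations so far are the identity on $B\cap C$. Let $\kappa$ be the time-one map of the horizontal field $-a(z,u)z$. Here $a\ge0$ is supported in the interior of $B\cap C$, equals $\log(\la^{1/3}/\sigma)$ on $P$, and is less than $\log\la^{1/3}$ outside $P$. Put $g=\kappa\circ g_4$.

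On $B\cap C$ we have $g^{-1}=g_0^{-1}\circ\kappa^{-1}$. This map sends $B\cap C$ into its interior and strictly decreases $|z|+|u|$ outside $P$. Hence $P$ is the maximal invariant set of $B\cap C$. Moreover $Dg|E=\sigma\,{\rm Id}$ on $P$.

\smallskip
\emph{Step 6: recurrence.} The set $\{|F|\ge\de\}$ is mapped into its interior by $g$, and defines the attractor $\Lambda_\infty$. The set $B\cap C$ is mapped into its interior by $g^{-1}$. So a chain recurrent orbit lies in $\Lambda_\infty$, in $P$, or entirely in $C\setminus B$.

In the last case $g=g_3$ along the orbit. By ($\beta$) and ($\gamma$), the orbit lies in $N\times[-\de,\de]$, and $F/\de$ evolves according to $\theta$. Recall that the restriction of $g$ to its chain recurrent set is chain recurrent, and that the chain recurrent points of an increasing homeomorphism of $\R$ are fixed. Thus the orbit lies in $N_t$ for a fixed point $t$ of $\theta$, and hence in $\Lambda_t$. The assertions about $N_t$ and $\Lambda_t$ follow from ($\beta$) and ($\gamma$), using $dF$ to trivialize the line bundle.

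\smallskip
\emph{Step 7: approaching $f$.} Let $G$ be a lift of $g$. For an integer $m\ge1$, the map $x\mapsto G(mx)/m$ induces a diffeomorphism of $\T^3$ at distance at most $\sup\|G-A\|/m$ from $f$. It is a lift of $g$ by the cov\-er\-ing $x\mapsto mx$. The path to $f$ lifts too, and all the properties above pass to the preimages of $P$, $\Lambda_\infty$ and $N_t$. We replace $g$ by this lift, with $m$ large.
\end{proof}

\subsection{The Bowen measures}

Let $g$ be given by Proposition~\ref{pr:main}. We use the conditional variational principle of Downarowicz and Serafin \cite{DS}, which builds on \cite{LW}. If $\pi$ is a factor map from $(X,T)$ onto $(Y,T')$, two homeomorphisms of compact metric spaces with finite entropy, then
\begin{equation}\label{eq:cvp}
\sup_{y\in Y}h_{top}(T,\pi^{-1}(y))=\sup_\nu\big(h_\nu(T)-h_{\pi_*\nu}(T')\big).
\end{equation}
Here $\nu$ ranges over the invariant probabilities or, equivalently, over the ergodic ones.

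\begin{lema}\label{le:onto}
Let $\Lambda$ be $\Lambda_\infty$ or one of the sets $\Lambda_t$. Then $h(\Lambda)=\T^3$, and $h_{top}(g,\Lambda\cap h^{-1}(y))=0$ for every $y$.
\end{lema}

\begin{proof}
We have $\om(Gx)=\la\om(x)+c$ for a constant $c$. The bounded function $q(x)=\om(Hx)-\om(x)$ satisfies $q\circ G=\la q-c$, so it is constant. Hence each fiber of $H$ is a compact subset of one horizontal plane.

The set $\Lambda$ is a hyperbolic attractor of $g$, or of $g|N_t$, with horizontal stable bundle. So it contains a local unstable arc, transverse to $E$. Let $\gamma$ be a lift of this arc. The sets $A^{-n}H(\gamma)=H(G^{-n}\gamma)$ have bounded diameter, so $H(\gamma)$ lies in an unstable line of $A$. Since $\om$ is not constant on it, it is a nondegenerate segment. Thus the compact invariant set $h(\Lambda)$ contains arbitrarily long unstable segments of $f$, and it equals $\T^3$.

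Two close enough points of the lift of $\Lambda$ in the same horizontal plane are joined by a short horizontal arc, which in case (c) can be taken in the lift of $N_t$. Each iterate of $G$ at least halves the length of such an arc. So $\Lambda\cap h^{-1}(y)$ is a finite union of sets whose forward images have diameters tending to zero. Its entropy is therefore zero.
\end{proof}

\begin{cor}\label{co:mme}
The diffeomorphism $g$ satisfies {\rm (2)} and {\rm (3)} of Theorem~\ref{teo:1}. Each of the sets $\Lambda_\infty$, $\Lambda_t$ supports an ergodic measure of maximal entropy.
\end{cor}

\begin{proof}
An ergodic measure $\nu$ is carried by one of the sets of Proposition~\ref{pr:main}. If this set is finite, $\nu$ has zero entropy. Otherwise we apply Lemma~\ref{le:onto} and \eqref{eq:cvp} to the restriction of $g$ to it. In all cases
\begin{equation}\label{eq:equal}
h_\nu(g)=h_{h_*\nu}(f).
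\end{equation}
Now \eqref{eq:cvp} on the whole torus gives (H1). It also follows that $h_{top}(g)=h_{top}(f)$, and that every ergodic $\nu$ with $h_*\nu=\mu$ has maximal entropy.

Each $\Lambda$ in Lemma~\ref{le:onto} carries such a measure, because $h(\Lambda)=\T^3$ and $\mu$ is ergodic. The support of this measure is mapped onto $\T^3$, so it meets every class. As $\theta$ has a fixed point, there are at least two disjoint supports of this kind. Hence no class is trivial.

Finally, (H2) holds for any map homotopic to $f$. Let $y\in\R^3$ lift a point of period $n$, so that $A^ny=y+v$ with $v\in\Z^3$. Write $G^n=A^n+b$ with $b$ bounded. By Brouwer's theorem, $x\mapsto({\rm Id}-A^n)^{-1}(b(x)-v)$ has a fixed point $x$. Then $G^nx=x+v$. So $A^nH(x)=H(x)+v$, which forces $H(x)=y$. The projection of $x$ has period exactly $n$.
\end{proof}

\begin{lema}\label{le:ph}
If $\theta'<\la$ at every fixed point of $\theta$, then $g$ satisfies {\rm (1)} of Theorem~\ref{teo:1}, with $E^{cs}=E$.
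\end{lema}

\begin{proof}
Let $\rho_0<\la$ be the maximum of $\sigma$ and of $\theta'$ on the fixed points of $\theta$. By Proposition~\ref{pr:main}, the Lyapunov exponents along $E$ of all ergodic measures are at most $\log\rho_0$. The uniform growth rate of a continuous linear cocycle is the supremum of its top exponents over ergodic measures \cite{Sc}. Hence, for $\rho_0<\rho<\la$, there is $c$ such that
$$\|Dg^n|E\|\le c\rho^n\qquad\text{for all }n\ge0.$$
On the other hand, $Dg$ multiplies $T\T^3/E$ by $\la$. So an iterate of the graph transform contracts the space of continuous line fields transverse to $E$. Its fixed point is an invariant expanding bundle $E^u$ which dominates $E$.

Let $f_s$, $0\le s\le1$, be the path from $f$ to $g$, with $f_s^*\om=\la\om$. Concatenate the paths
$$s\longmapsto g^j\circ f_s\circ f^{n-j-1},\qquad j=0,\dots,n-1.$$
This joins $f^n$ to $g^n$. All these maps multiply $\om$ by $\la^n$, and their derivatives along $E$ are bounded by $c'\rho^n$, with $c'$ independent of $n$. For large $n$ they are partially hyperbolic, by the same argument.
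\end{proof}

We can now finish the proof of Theorem~\ref{teo:1}. Take $\sigma=1$, and take $\theta$ whose set of fixed points is a nondegenerate interval. Lemma~\ref{le:ph} and Corollary~\ref{co:mme} give (1)--(4). Since $\rho_0=1$, no exponent along $E$ is positive.

For Theorem~\ref{teo:2}, take $\sigma=\la^{1/3}$. Take $\theta$ with finitely many fixed points, at which $\theta'\in(0,1)\cup(1,\la)$, and with at least $k$ of them attracting. On each set of Proposition~\ref{pr:main}, $Dg$ is block triangular with uniformly contracting or expanding diagonal blocks. So the chain recurrent set is hyperbolic, and $g$ is Axiom A without cycles. It satisfies (1)--(3) and has the required attractors.

Let $g'$ be $C^1$ close to $g$, and let $h'$ be its semiconjugacy close to $h$. Property (1) is open, and (H2) always holds. By the $\Omega$-stability theorem \cite{Sh}, $g'$ is Axiom A and there is a conjugacy $\phi:\Omega(g)\to\Omega(g')$ close to the identity. The maps $h'\circ\phi$ and $h$ are close and both semiconjugate $g|\Omega(g)$ to $f$. They coincide because $f$ is expansive. Hence \eqref{eq:equal} holds for $g'$, and $\phi$ carries lifts of $\mu$ to lifts of $\mu$. Properties (2) and (3) follow as in Corollary~\ref{co:mme}. The trapping regions of the $k$ attractors, which can be taken disjoint, persist and contain the supports of the transported measures. This proves Theorem~\ref{teo:2}. \qed

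\section{Examples}\label{sec:examples}

It remains to produce $S$ and $g_0$. We then describe two consequences.

\subsection{Example 1: Arnoux--Rauzy matrices}

Consider the surface
$$S=\{x\in\T^3:\ \cos2\pi x_1+\cos2\pi x_2+\cos2\pi x_3=0\}.$$
The defining function is Morse. It has one maximum and three critical points of index two above the level $0$, and one minimum and three critical points of index one below it. So $S$ bounds two handlebodies of genus three.

The form $d(x_1+x_2+x_3)$ vanishes on $T_xS$ exactly when the three numbers $\sin2\pi x_i$ are equal. The three cosines then have equal absolute values and zero sum, so they vanish. Thus the tangency set is $P=\{\pm(\frac14,\frac14,\frac14)\}$.

At $p\in P$, in the coordinates $X=2\pi(x-p)$, the surface has equation $\sum\sin X_i=0$. It is a graph over the plane $\sum X_i=0$, and the height $\sum X_i$ of this graph has $3$-jet $\frac16\sum X_i^3=\frac12X_1X_2X_3$. A smooth germ in two variables whose $3$-jet is a cubic form with three distinct real linear factors becomes $\re z^3$ after a change of variables. This is the normal form $D_4^-$, see \cite{AGV}. Consequently, if $u$ is any positive multiple of $\sum X_i$, there are coordinates $(z,u)$ at $p$ with
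\begin{equation}\label{eq:monkey}
S=\{u=\re z^3\}.
\end{equation}

Let $e_1,e_2,e_3$ be the standard basis. Put $t_i=x_j+x_k$ for $\{i,j,k\}=\{1,2,3\}$, viewed either as a linear form or as a map $\T^3\to\R/\Z$. Then $M_iv=v+t_i(v)e_i$, and $t_i=\frac12$ on $P$.

\begin{lema}\label{le:fields}
On the slab $\{|t_i|<1/4\}$ there is a smooth vector field $Y_i$, tangent to $S$, whose orbits are circles in the homology class $e_i$, such that $dt_i(Y_i)=0$ and $dt_j(Y_i)>0$ for $j\ne i$.
\end{lema}

\begin{proof}
Take $i=1$, and use the coordinates $x=x_1$, $t=t_1$, $y=x_2-t/2$. The equation of $S$ becomes $\cos2\pi x+2\cos\pi t\cos2\pi y=0$. Equivalently $y=\pm b(x,t)$, where
$$b(x,t)=\frac1{2\pi}\arccos\Big(-\frac{\cos2\pi x}{2\cos\pi t}\Big).$$
Since $2\cos\pi t>\sqrt2$, we have
$$\Big|b-\frac14\Big|<\frac18,\qquad
\Big(\frac{\partial b}{\partial x}\Big)^2=\frac{\sin^22\pi x}{4\cos^2\pi t-\cos^22\pi x}<1.$$
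As $2\pi/8<1$, the formula
\begin{equation}\label{eq:w}
y=w+\big(b(x,t)-\tfrac14\big)\sin2\pi w
\end{equation}
defines new coordinates $(x,w,t)$ on the slab. In them, $S=\{w=\pm\frac14\}$. Let $Y_1=\partial/\partial x$ in these coordinates. Then $|dy(Y_1)|<1$, so both $dt_2(Y_1)=1-dy(Y_1)$ and $dt_3(Y_1)=1+dy(Y_1)$ are positive.
\end{proof}

We keep $S$ fixed and let the closed form vary. Call a form \emph{positive} if it can be written
$$\al=\sum_{i=1}^3\rho_i(t_i)\,dt_i,\qquad \rho_i:\R/\Z\to(0,\infty)\text{ smooth}.$$
It is cohomologous to the linear form $\bar\al=\sum(\int\rho_i)\,t_i$. Call it \emph{admissible} if, in addition, the three functions $\rho_i$ equal a common constant on $[1/8,7/8]$. Admissible forms make up a convex cone. Every positive combination of the $t_i$ is the class of one of them.

An admissible form is positive on each $Y_i$. Where all the $t_i$ lie in $(1/8,7/8)$, it is a positive multiple of $d(x_1+x_2+x_3)$. A partition of unity therefore gives a vector field $Y$ on $\T^3\setminus P$, tangent to $S$, on which all admissible forms are positive. In particular, they are transverse to $S$ outside $P$.

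\begin{lema}\label{le:twist}
Let $\al$ be admissible and $i\in\{1,2,3\}$. There is a diffeomorphism $\tau$ which preserves both sides of $S$, is the identity near $P$, acts on homology by $M_i$, and is such that $\tau^*\al$ is admissible.
\end{lema}

\begin{proof}
The flow $Z^s$ of $Y_i/\al(Y_i)$ preserves $\al$, $t_i$ and both sides of $S$. All its orbits have period $\ell=\bar\al(e_i)$. Choose a smooth $\rho\ge0$, supported in $(-1/8,1/8)$ and with integral one, and let $R(t)=\int_{-1/4}^t\rho$. Define
\begin{equation}\label{eq:twist}
\tau(x)=Z^{\ell R(t_i(x))}(x)
\end{equation}
on the slab, and extend it by the identity. This is a full twist along the torus $\{t_i=0\}$ in the direction $e_i$, so it acts on homology by $v\mapsto v+t_i(v)e_i$. Finally, $\tau^*\al=\al+\ell\rho(t_i)\,dt_i$.
\end{proof}

\begin{prop}
Every Arnoux--Rauzy matrix $A=M_{i_1}\cdots M_{i_n}$ satisfies {\rm (S1)--(S3)}.
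\end{prop}

\begin{proof}
Composing a linear form $\sum a_jt_j$ with $M_i$ replaces its vector of coefficients $a$ by $M_ia$. The matrix $M_{i_n}\cdots M_{i_1}$ is positive, so it has a positive eigenvector $a$. The form $\om=\sum a_jt_j$ is then a positive left eigenvector of $A$. Hence $\om\circ A=\la\om$ and $\ker\om=E$. Choose an admissible $\al$ with $\bar\al=\om$.

Starting from $\al$, apply Lemma~\ref{le:twist} with the indices $i_1,\dots,i_n$, each time to the form last obtained. The composition $T=\tau_1\circ\dots\circ\tau_n$ acts on homology by $A$. The form $\al_0=T^*\al$ is admissible, equals $\al$ near $P$, and is cohomologous to $\la\al$. Therefore
$$\la\al-\al_0=dq,\qquad q=\sum_i q_i(t_i),$$
with smooth functions $q_i$ on $\R/\Z$, which we normalize by $q_i(\frac12)=0$. Thus $q$ vanishes at \emph{both} points of $P$. Near either of them take coordinates \eqref{eq:monkey} with $\al=du$. There $q=(\la-1)u$.

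We correct $T$ by Moser's method. The forms $\al_s=\al_0+s\,dq$, $0\le s\le1$, are admissible. The equation $\al_s(X_s)=-q$ has the solution $-qY/\al_s(Y)$ outside $P$. Near $P$, in the coordinates $(z,u)$, it has the solution
$$-\frac{\la-1}{1+s(\la-1)}\,\Big(\frac z3,\,u\Big).$$
Both are tangent to $S$. Glue them by a partition of unity, and let $k_s$ be the resulting isotopy. It preserves both sides of $S$, and $k_s^*\al_s=\al_0$. Near $P$ we have $k_1(z,u)=(\la^{-1/3}z,\la^{-1}u)$. Hence $T\circ k_1^{-1}$ satisfies (S1) and (S2) with $\al$ in place of $\om$.

Next we straighten the form. For a positive form $\beta$, write $\beta=\bar\beta+dQ$ with $Q$ of mean zero, and put
$$\Theta_\beta(x)=x+\frac{Q(x)}{\bar\beta(e)}\,e,\qquad e=(1,1,1).$$
Since $\beta(e)>0$, this is a diffeomorphism. It satisfies $\Theta_\beta^*\bar\beta=\beta$ and $\Theta_{\la\beta}=\Theta_\beta$. So the surface $\Theta_\al(S)$ and the diffeomorphism
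$$g_0=\Theta_\al\circ T\circ k_1^{-1}\circ\Theta_\al^{-1}$$
satisfy (S1) and (S2).

To prove (S3), write $g_0$ as the product of $n$ factors $\Theta_\beta\circ\tau\circ\Theta_{\tau^*\beta}^{-1}$, one for each twist, and of the factor $\Theta_{\al_0}\circ k_1^{-1}\circ\Theta_{\al_1}^{-1}$. Each factor pulls a linear form back to a linear form. We deform it while keeping these two linear forms fixed.

The last factor is joined to the identity by $\Theta_{\al_0}\circ k_s^{-1}\circ\Theta_{\al_s}^{-1}$. For a twist of index $i$, first deform $Y_i$ to the constant field $e_i$, by scaling the second term of \eqref{eq:w} down to zero. The orbits remain circles, and $\beta$ remains positive on the field. Now \eqref{eq:twist} makes sense on the whole torus, for every positive $\beta$ and every $\rho\ge0$ with integral one. Deform $\beta$ linearly to $\bar\beta$, and $\rho$ linearly to $1$. Throughout, $\tau^*\beta=\beta+\ell\rho(t_i)\,dt_i$ is positive and has the same class. At the end the factor is $M_i$ composed with a translation.

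We have joined $g_0$ to an affine map with linear part $A$, through diffeomorphisms pulling $\om$ back to $\la\om$. Deforming the translation to zero gives (S3).
\end{proof}

This completes the proof of Theorems~\ref{teo:1} and~\ref{teo:2}.

\subsection{Example 2: complex stable eigenvalues}

The matrix $M_1M_2M_3$ has characteristic polynomial $x^3-7x^2+5x-1$, with discriminant $-44$ and a root in $(6,7)$. Its stable eigenvalues are therefore not real. So our theorems apply to a linear map of the kind that is deformed by a Hopf bifurcation in \cite[Example 4]{SV}. As in that example, the map of Theorem~\ref{teo:1} is partially hyperbolic and $C^0$ close to $f$, and $E^{cs}$ is uniquely integrable. The difference is that the loss of contraction is spread along a surface instead of being confined to a ball.

\subsection{Example 3: a two-dimensional center between two strong bundles}

By \cite{FPS}, a diffeomorphism of $\T^d$ which is joined to a linear Anosov map through diffeomorphisms with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$, $\dim E^c=1$, has a unique measure of maximal entropy. The bound on the center dimension is sharp, even under (H1).

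\begin{cor}
For every $d\ge5$ there is a $C^\infty$ diffeomorphism of $\T^d$ which satisfies {\rm (H1)}, has uncountably many ergodic measures of maximal entropy, and is joined to a linear Anosov map through diffeomorphisms with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$ into nonzero bundles with $\dim E^c=2$.
\end{cor}

\begin{proof}
Take $g$ and $n$ from Theorem~\ref{teo:1}. Let $L$ be a linear Anosov map of $\T^{d-3}$ whose contraction and expansion are stronger than all the rates occurring along the path from $f^n$ to $g^n$. The product of this path with $L$ has the required splitting, with $E^c=E$. The classes of $g^n\times L$ are products of classes of $g$ with points, so (H1) holds. If $\nu$ is an ergodic measure of maximal entropy of $g$, then the product of any $g^n$-ergodic component of $\nu$ with Haar measure is an ergodic measure of maximal entropy of $g^n\times L$. Measures $\nu$ with disjoint supports give different products.
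\end{proof}

\end{document}
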